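\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\C}{{\bf C}}
\newcommand{\D}{{\bf D}}
\newcommand{\T}{{\bf T}}
\newcommand{\cR}{{\cal R}}
\newcommand{\cM}{{\cal M}}
\newcommand{\cC}{{\cal C}}
\newcommand{\heading}[1]{\bigskip\centerline{\bf #1}\nopagebreak\bigskip}

\begin{document}

\title{Closed Polynomial Ideals and Products Over Roots of Unity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

{\bf Abstract:} We give a short proof of Gelca's topological Nullstellensatz for the Hardy space of the bidisk, and of the resulting description of closed ideals by their associated primes. If a polynomial has no zeros in the polydisk, we multiply its rotations by roots of unity and average the products. This gives explicit multiples of the polynomial that converge to 1. The estimate uses only factorization in one variable and the Pythagorean theorem.

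\vspace{10mm}

The work of Douglas, Paulsen, Sah and Yan [2], [8] on Hilbert modules leads to the problem of deciding which polynomial ideals are closed in the norm of a space of holomorphic functions. Gelca [4] proved that the primes associated to a closed ideal are closed, that the converse follows from a topological Nullstellensatz, and that this Nullstellensatz holds for the Hardy space of the bidisk. These are Theorems 1.1, 1.3 and 2.1 and Corollary 2.1 of [4], and we prove all of them in full. The algebraic arguments of Section 1 shorten those of [2] and [4]. The new ingredient is the proof of Lemma 2.1. It replaces the rational functions used in [4], [6] and [7] by polynomials that already belong to the ideal.

\heading{1. Closed ideals and their primary components}

Let $\cR$ be a commutative Noetherian ring with unit, carrying a topology in which addition and all the maps $g\mapsto fg$ are continuous. We need two textbook facts.

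\begin{itemize}
\item[(a)] Every proper ideal $I$ has a minimal primary decomposition. The radicals of the components are the primes associated to $I$, and each has the form $(I:f)=\{g: fg\in I\}$ for some $f\in\cR$ ([1, Theorem 7.13 and Proposition 7.17]).
\item[(b)] If $\cM$ is an ideal and $E$ is a finitely generated module, then each element of $\bigcap_k\cM^kE$ is annihilated by an element of $1+\cM$ (Krull's theorem, [1, Theorem 10.17]).
\end{itemize}

{\bf Theorem 1.1.} The primes associated to a closed ideal are closed.

\medskip

{\bf Proof:} By (a), each of them is the inverse image of the ideal under a continuous map $g\mapsto fg$. \hfill$\Box$

\bigskip

{\bf Definition.} Let $\cC$ be the set of maximal ideals $\cM$ such that every ideal containing a power of $\cM$ is closed. We say that the {\em topological Nullstellensatz} holds if every ideal contained in no member of $\cC$ is dense.

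\medskip

In that case a closed proper ideal lies in a member of $\cC$, so $\cC$ is exactly the set of closed maximal ideals.

\medskip

{\bf Remark.} In [4] the condition on $\cM$ is worded as ``the $\cM$-adic topology is weaker'' than the given one. What is used there is that $\cM$-adically closed ideals are closed, which is equivalent to our condition. The literal wording implies our condition, so the next theorem covers that reading too.

\bigskip

{\bf Theorem 1.2.} Assume the topological Nullstellensatz. The closure of an ideal $I$ is the intersection $K$ of those components in a minimal primary decomposition of $I$ that lie in a closed maximal ideal. Moreover, the following are equivalent:
\begin{itemize}
\item[(i)] $I$ is closed;
\item[(ii)] every prime associated to $I$ is closed;
\item[(iii)] every prime associated to $I$ lies in a closed maximal ideal.
\end{itemize}
(Empty intersections and products of ideals are equal to $\cR$.)

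\medskip

{\bf Proof:} Let $Q$ be a primary ideal with $Q\subset\cM\in\cC$. The radical of $Q$ lies in $\cM$, so no element of $1+\cM$ is a zero divisor modulo $Q$. By (b), applied to $E=\cR/Q$, we have $Q=\bigcap_k(Q+\cM^k)$, which is closed. Hence $K$ is closed and $\overline I\subset K$.

The members of $\cC$ are prime, so none of them contains the product $J$ of the remaining components. Thus $J$ is dense. If $f\in K$, then $fJ\subset I$, so $f\in f\overline J\subset\overline I$. Therefore $\overline I=K$.

Finally, (i) implies (ii) by Theorem 1.1, and (ii) implies (iii) because a closed proper ideal lies in a member of $\cC$. If (iii) holds, then $I=K$, which gives (i). \hfill$\Box$

\bigskip

The appeal to Krull's theorem follows [2, Theorem 2.7] and [4, Theorem 1.2]. The separation of the components into closed and dense ones is taken from [4].

It was conjectured in [2] and [8] that, for the Hardy space of the polydisk, a polynomial ideal is closed exactly when all the components of its zero set meet the open polydisk. We turn to the case of two variables, settled in [4].

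\heading{2. The Hardy space of the bidisk}

Let $\D$ be the open unit disk and $\T$ the unit circle. We give $\C[z_1,\dots,z_n]$ the norm of $H^2(\D^n)$, that is, the $L^2$ norm for normalized Lebesgue measure on $\T^n$. The monomials are orthonormal, and $\|fg\|\le\|g\|\max_{\T^n}|f|$, so Section 1 applies. We write $V(I)$ for the zero set of an ideal $I$, and $\cM_a$ for the maximal ideal of a point $a$.

If $a\in\D^n$, then $\cM_a\in\cC$. Indeed, the map taking a polynomial to its derivatives of order less than $k$ at $a$ is continuous by Cauchy's formula. It has kernel $\cM_a^k$ and finite dimensional range. An ideal containing $\cM_a^k$ is the inverse image of a subspace of this range, and so is closed.

\bigskip

{\bf Lemma 2.1.} A polynomial $p$ with no zeros in $\D^n$ generates a dense ideal.

\medskip

{\bf Proof:} Assume $p(0)=1$ and $d=\deg p\ge1$, the constant case being trivial. Consider the following multiples of $p$:
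\[
p_N(z)=\prod_{\omega^N=1}p(\omega z),\qquad N\ge 1 .
\]
For fixed $z\in\T^n$, the polynomial $\lambda\mapsto p(\lambda z)$ has no zeros in $\D$. It therefore equals $\prod_{j=1}^d(1-a_j\lambda)$ for some numbers $|a_j|\le1$, possibly zero. Hence
\[
p_N(z)=\prod_{j=1}^d(1-a_j^N),\qquad\mbox{so}\qquad \|p_N\|\le 2^d .
\]
Since $p_N(0)=1$ and $p_N(\omega z)=p_N(z)$ whenever $\omega^N=1$, the polynomial $p_N-1$ contains only monomials of degrees $N,2N,\dots,dN$. Thus $\|p_N-1\|\le\|p_N\|\le 2^d$, and the polynomials $p_N-1$ with $N=(d+1)^k$, $k\ge1$, are mutually orthogonal. By the Pythagorean theorem,
\[
q_m=\frac1m\sum_{k=1}^m p_{(d+1)^k}\qquad\mbox{satisfies}\qquad \|q_m-1\|\le\frac{2^d}{\sqrt m}.
\]
For every polynomial $f$, the multiples $fq_m$ of $p$ converge to $f$. \hfill$\Box$

\bigskip

{\bf Remark.} The statement of the lemma is due to Neuwirth, Ginsberg and Newman [6]. The shortest earlier proof we know is theirs, in the form given in [7, Theorem 1.4(G)]. It has three steps: bound $p(z)/p(rz)$ by factoring $p$ on complex lines; place this rational function in the closure of the ideal by expanding $1/p(rz)$ in a series; and take a weak limit as $r\to1$. Proposition 2.1 of [4] dilates one variable only. It also needs a reduction to irreducible polynomials, the continuity of roots, and the fact that the zeros on the torus form a null set.

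We have borrowed the factorization on lines. The series is no longer needed, since $p_N$ lies in the ideal, and the weak limit gives way to an explicit norm estimate. Products over roots of unity are themselves classical. They underlie the root squaring method of Dandelin, Lobachevsky and Graeffe, and Purbhoo [9] uses them, rotating each variable separately, to detect points outside an amoeba. The averaging is the device of Banach and Saks. We know of no earlier proof of the lemma by means of these products.

\bigskip

We now take $n=2$. Recall that an algebraic subset of $\C^2$ other than $\C^2$ is a finite union of points and curves $\{g=0\}$, and that a polynomial vanishing on $V(I)$ has a power in $I$ ([3, Sections 1.5--1.7]).

\bigskip

{\bf Theorem 2.1.} An ideal $I\subset\C[z_1,z_2]$ with $V(I)\cap\D^2=\emptyset$ is dense. Consequently the topological Nullstellensatz holds for the norm of $H^2(\D^2)$.

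\medskip

{\bf Proof:} Write $V(I)$ as a finite union of curves and points. For each curve take its equation $g$. For each point $a$ take a polynomial $z_j-a_j$ with $|a_j|\ge1$. The product of all these polynomials vanishes on $V(I)$ and has no zeros in $\D^2$. One of its powers lies in $I$, and Lemma 2.1, applied to that power, shows that $I$ is dense. Any other ideal has a zero $a\in\D^2$, and so lies in $\cM_a\in\cC$. \hfill$\Box$

\bigskip

{\bf Corollary 2.1.} The closure of an ideal $I\subset\C[z_1,z_2]$ is the intersection of its primary components that have a zero in $\D^2$. The ideal is closed if and only if $V(P)$ meets $\D^2$ for every prime $P$ associated to $I$.

\medskip

{\bf Proof:} Every maximal ideal is some $\cM_a$. It is closed if $a\in\D^2$ and dense otherwise. Apply Theorem 1.2. \hfill$\Box$

\bigskip

{\bf Remark.} The number of variables matters only in the description of $V(I)$. For $n\ge3$ our argument does not settle the conjecture. The corresponding density question appears among the open problems of [7, Section 1.9(B)].

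\heading{3. Examples}

1. For $p=1-(z_1+z_2)/2$ we get $p_N=1-((z_1+z_2)/2)^N$, so the construction reduces to the familiar one obtained by truncating a geometric series. Truncating the series of $1/p$ fails in general. For $p=(1-z_1)^2$ it produces the unbounded multiples $1-(N+1)z_1^N+Nz_1^{N+1}$, whereas $p_N=(1-z_1^N)^2$ has norm $\sqrt6$.

\medskip

2. In the conjecture and in [4, Corollary 2.1], the components of the zero set must be understood as the sets $V(P)$ for all associated primes $P$, including the embedded ones. The ideal
\[
I=(z_1^2,\;z_1(z_2-2))=(z_1)\cap(z_1^2,\;z_2-2)
\]
has as zero set the line $z_1=0$, which meets $\D^2$. It is not closed, since Corollary 2.1 gives $\overline I=(z_1)$.

\medskip

3. Let $\Omega\subset\C^2$ be a bounded convex domain invariant under $z\mapsto e^{i\theta}z$, such as the unit ball, and use the Bergman norm for normalized volume. Homogeneous polynomials of different degrees are orthogonal, and $\|fg\|\le\|g\|\sup_\Omega|f|$. The proof of Lemma 2.1 therefore applies, with $z\in\Omega$ in place of $z\in\T^n$. Derivatives at points of $\Omega$ are continuous functionals, and by convexity each point outside $\Omega$ lies on a complex line missing $\Omega$. Using the equation of this line in place of $z_j-a_j$, we obtain Theorem 2.1 and Corollary 2.1 for $\Omega$. For earlier work on Bergman spaces see [5].

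\vspace{8mm}

{\bf Bibliography:}

\medskip

[1] Atiyah, M. F., Macdonald, I. G., {\em Introduction to commutative algebra}, Addison-Wesley, 1969.

[2] Douglas, R. G., Paulsen, V. I., Sah, C.-H., Yan, K., {\em Algebraic reduction and rigidity for Hilbert modules}, Amer. J. Math., 117(1995), 75--92.

[3] Fulton, W., {\em Algebraic curves}, Benjamin, 1969.

[4] Gelca, R., {\em Rings with topologies induced by spaces of functions}, arXiv:funct-an/9604006.

[5] Gelca, R., {\em Topological Hilbert Nullstellensatz for Bergman spaces}, Integral Equations Operator Theory, 28(1997).

[6] Neuwirth, J. H., Ginsberg, J., Newman, D. J., {\em Approximation by $\{f(kx)\}$}, J. Funct. Anal., 5(1970), 194--203.

[7] Nikolski, N., {\em Dilated function systems: history, status report, and completeness via free polynomials}, arXiv:2612.00373.

[8] Paulsen, V. I., {\em Rigidity theorems in spaces of analytic functions}, Proc. Symp. Pure Math., Vol. 51.

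[9] Purbhoo, K., {\em A Nullstellensatz for amoebas}, Duke Math. J., 141(2008), 407--445; arXiv:math/0603201.

\end{document}
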